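\documentclass[aps,prd,reprint]{revtex4-1}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand*{\scri}{\mathscr{I}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\BMS}{\mathrm{BMS}}
\newcommand*{\SO}{\mathrm{SO}}
\newcommand*{\pd}{\partial}

\begin{document}

\title{A Smooth Action of the BMS Group on Minkowski Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Individual Bondi-Metzner-Sachs (BMS) transformations extend smoothly into Minkowski space, but the known extensions obey the group law only up to gauge transformations.
Here an exact, field-independent, smooth action of the whole group is constructed in every dimension $n\ge4$.
It includes independent supertranslations at future and past null infinity, and it reduces to the Lorentz isometries outside an arbitrarily small neighborhood of null infinity.
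This neighborhood cannot be removed, the two Lorentz groups cannot be made independent, and no action obeys the stronger falloff implied by Bondi gauge.
A real-analytic action on Minkowski space with future null infinity attached exists if and only if $n$ is odd.
\end{abstract}

\maketitle

\section{Introduction}

An asymptotic symmetry group is a quotient: the transformations allowed by the boundary conditions are divided by those that are trivial at infinity.
Its elements therefore act on gauge equivalence classes of fields.
To act on the fields themselves one has to choose representatives, and these need not multiply like the elements they represent.
Sometimes no choice does.
Every diffeomorphism of a sphere that is isotopic to the identity extends to the ball, but Ghys proved that the group they form does not~\cite{Ghys}.
We answer the corresponding question for Minkowski space and the Bondi-Metzner-Sachs (BMS) group~\cite{Bondi,Sachs}.

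In Bondi gauge the BMS generators depend on the metric and close under a modified bracket~\cite{BT}, and finite supertranslations of Minkowski space produce defects~\cite{CompereLong}.
Sch\"oller removed the defects by giving up the gauge~\cite{Schoeller,Thesis}.
He extended Lorentz transformations as isometries and supertranslations by the vector fields $Ts(r)\pd_t$, with $s$ a cutoff function.
Every transformation is then smooth, but the group law fails.
Indeed,
\begin{align}
[t\pd_i+x_i\pd_t,\,Ts\,\pd_t]=t\,\pd_i(Ts)\,\pd_t-Ts\,\pd_i
\end{align}
is not one of the chosen generators.
Exact actions are known on auxiliary spaces associated with infinity, namely a line bundle over the hyperboloid at timelike infinity~\cite{CL,BCH} and the bundle of scales of null infinity~\cite{FHPS}.
Both serve as building blocks below.
To our knowledge, no exact action on the conformally completed spacetime has been given.

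We show that such an action exists, with the boundary conditions of~\cite{Schoeller}, in every dimension $n\ge4$.
It covers future and past null infinity at once, and it can be made to agree with the Lorentz isometries outside any prescribed neighborhood of null infinity.
We also show that it cannot be improved in several natural respects, and that the existence of an analytic action is decided by the parity of $n$.

Section~\ref{sec:setup} fixes the definitions, and the smooth action is constructed in Sec.~\ref{sec:action}.
Section~\ref{sec:obstructions} contains the obstructions to enlarging the group, to using more isometries and to imposing Bondi falloff.
Analytic actions are the subject of Sec.~\ref{sec:analytic}.

\section{Null Infinity of Minkowski Space}
\label{sec:setup}

Throughout, $(M,g)$ is Minkowski space of dimension $n\ge4$ and $N=n-1$.
We write $G=\SO_0(1,N)$ for the Lorentz group and $K=\SO(N)$ for the rotations.
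Indices $i,j,k$ run from $1$ to $N$ and are summed when repeated.

\subsection{Asymptotic Structure}

Let $e_0=(1,0)$, and let $q(\omega)=(1,\omega)$ for $\omega\in S^{N-1}$.
We use the two coordinate systems
\begin{align}
x=u\,e_0\pm y^{-1}q(\omega)\,,
\end{align}
in which $y=1/r$.
For the upper sign $u$ is retarded time.
For the lower sign it is advanced time, and $\omega$ is the antipode of the spatial direction.
Adding the points $y=0$ attaches $\scri^\pm$.
We put
\begin{align}
\scri=\scri^+\cup\scri^-\,,\quad \tilde M=M\cup\scri\,,\quad \tilde M^+=M\cup\scri^+ .
\end{align}
The last two are analytic manifolds with boundary.
Near $\scri$ the unphysical metric is
\begin{align}
\tilde g=y^2g=-y^2du^2\pm2\,du\,dy+\gamma\,,
\label{eq:metric}
\end{align}
where $\gamma$ is the round metric, with derivative $D_A$.
The \textbf{asymptotic structure}~\cite{Geroch} consists of the pullback $\gamma$ of $\tilde g$ to $\scri$ and the normal $\tilde n^\mu=\tilde g^{\mu\nu}\pd_\nu y$, which equals $\pm\pd_u$ there.

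\subsection{BMS Transformations}

For $\Lambda\in G$ define $\Lambda\omega$ and $\kappa=\kappa(\Lambda,\omega)>0$ by
\begin{align}
\Lambda q(\omega)=\kappa^{-1}q(\Lambda\omega)\,.
\end{align}
The map $\omega\mapsto\Lambda\omega$ rescales $\gamma$ by $\kappa^2$.
The \textbf{BMS group} consists of the pairs $(T,\Lambda)$, with $T\in C^\infty(S^{N-1})$, acting on $\scri^+$ or $\scri^-$ by
\begin{align}
(u,\omega)\mapsto\bigl(\kappa u+T(\Lambda\omega),\,\Lambda\omega\bigr)\,.
\label{eq:bms}
\end{align}
The product is
\begin{align}
(T,\Lambda)(T',\Lambda')&=(T+\Lambda\cdot T',\Lambda\Lambda')\,,\\
(\Lambda\cdot T)(\Lambda\omega)&=\kappa\,T(\omega)\,.
\end{align}
The translations are the functions $T=-a\cdot q$ with $a\in\R^n$.

Let $\B\subset\BMS^+\times\BMS^-$ be the group of triples $b=(T^+,T^-,\Lambda)$, that is, independent supertranslations of $\scri^+$ and $\scri^-$ with a common Lorentz transformation.
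It contains the BMS group of either boundary.
It also contains Strominger's antipodally matched group~\cite{Strominger}, given by $T^+=T^-$.

A diffeomorphism $\phi$ of $\tilde M$ or $\tilde M^+$ \textbf{extends} $b$ if it equals $b$ on the boundary and
\begin{align}
y\circ\phi=\kappa y+O(y^2)\,.
\label{eq:normal}
\end{align}
The metric $\phi^*g$ then has the same pair $(\gamma,\tilde n)$ as $g$, so $\phi$ is a BMS transformation in the sense of~\cite{Schoeller}.
The isometry $\Lambda$ is smooth on $\tilde M$ and extends $(0,0,\Lambda)$.

A \textbf{bulk action} is a group homomorphism $b\mapsto\rho(b)$ such that each $\rho(b)$ extends $b$.
It is \textbf{smooth} if $\rho(b)x$ is jointly smooth in $b$ and $x$.

\subsection{Generators}

The generators of a smooth bulk action have the same Lie brackets as their boundary values.
On $\scri^+$ the supertranslations are generated by $T\pd_u$ and the boosts by $D^A\omega_i\,\pd_A-u\omega_i\pd_u$.
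The bracket of such a boost with $T\pd_u$ is
\begin{align}
(D^A\omega_iD_AT+\omega_iT)\,\pd_u\,.
\end{align}
Denote the bulk generators of the boosts by $B_i$, and those of the supertranslations $1$, $\omega_i$ and $\omega_i\omega_j$ by $H$, $P_i$ and $Q_{ij}$.
The latter commute with one another and transform as Cartesian tensors under $K$.
From $D^A\omega_iD_A\omega_j=\delta_{ij}-\omega_i\omega_j$ we get
\begin{subequations}
\begin{align}
[B_i,H]&=P_i\,,& [B_i,P_j]&=\delta_{ij}H\,,\label{eq:br1}\\
[B_i,Q_{ij}]&=NP_j\,,& Q_{ii}&=H\,.\label{eq:br2}
\end{align}
\end{subequations}

\section{BMS Action on Minkowski Space}
\label{sec:action}

Fix an open neighborhood $W$ of $\scri$ in $\tilde M$.
The idea is to insert a layer inside $W$ that is foliated by copies of $\scri$, each of them invariant.
Across such a layer the supertranslations can be switched off without violating the group law.

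Choose a smooth function $\epsilon(u)>0$ with $4\epsilon(u)<1/(1+|u|)$, small enough that the region $y\le4\epsilon(u)$ of either chart lies in $W$.
These two regions lie in $t>0$ and $t<0$, respectively, and they are closed in $\tilde M$.
Their union is a collar $\scri\times[0,4]$ with coordinates
\begin{align}
z=(u,\omega)\,,\qquad w=y/\epsilon(u)\,.
\end{align}
We define the action first for $w\le2$ and then on the rest of $\tilde M$.

\subsection{Supertranslations}

Set
\begin{align}
a(b,z)=\log\frac{\kappa(\Lambda,\omega)\,\epsilon(z)}{\epsilon(bz)}\,.
\end{align}
Since $\kappa(\Lambda\Lambda',\omega)=\kappa(\Lambda,\Lambda'\omega)\,\kappa(\Lambda',\omega)$, this is a cocycle:
\begin{align}
a(bb',z)=a(b,b'z)+a(b',z)\,.
\label{eq:cocycle}
\end{align}
Let $\theta_a$ be the time-$a$ flow of a smooth vector field on $[0,\infty)$ that equals $w\pd_w$ for $w\le1/4$ and vanishes for $w\ge1/2$.
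Let $s(w)$ be smooth, with $s=1$ for $w\le1$ and $s=0$ for $w\ge3/2$.
For $0\le w\le2$ we define
\begin{subequations}
\label{eq:outer}
\begin{align}
\rho(b)(z,w)&=\bigl(b_wz,\ \theta_{a(b,z)}(w)\bigr)\,,\\
b_w&=\bigl(s(w)T^+,\,s(w)T^-,\,\Lambda\bigr)\,.
\end{align}
\end{subequations}

The region $w\le1$ is invariant, and $b_w=b$ on it.
There the group law follows from \eqref{eq:cocycle}.
For $1\le w\le2$ the flow $\theta$ is trivial, so each hypersurface of constant $w$ is invariant.
There the group law holds because $b\mapsto b_w$ is a homomorphism for fixed $w$.
Thus \eqref{eq:outer} is an action, and it is smooth in $(b,z,w)$.

Sufficiently close to $\scri$ we have $\theta_a(w)=e^aw$, and the action becomes
\begin{align}
(z,y)\mapsto(bz,\kappa y)\,.
\end{align}
This is the action on the bundle of scales~\cite{FHPS}, and it satisfies \eqref{eq:normal}.
At the other end of the layer,
\begin{align}
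\rho(b)(z,w)=(\Lambda z,w)\qquad\text{for }3/2\le w\le2\,.
\label{eq:product}
\end{align}

\subsection{Lorentz Transformations}

It remains to continue \eqref{eq:product} by an action of $G$ alone on the region $M'=\tilde M\setminus\{w<2\}$.
We identify $M'$ with all of $\tilde M$ and use the isometries.
To make the junction smooth we use a flattening of the normal coordinate that is known from the theory of group actions; see Parkhe~\cite{Parkhe}, who follows Tsuboi.

Let $\chi\colon[2,4]\to[0,4]$ be a homeomorphism that is smooth with $\chi'>0$ on $(2,4]$, satisfies $\chi(w)=w$ for $w\ge3$, and is given by
\begin{align}
\chi(2+\delta)=\exp\bigl(-e^{1/\delta}\bigr)
\end{align}
for small $\delta>0$.
Define $\Psi\colon M'\to\tilde M$ by $\Psi(z,w)=(z,\chi(w))$ on the collar and by the identity elsewhere.
It is a homeomorphism, and it maps the interior of $M'$ diffeomorphically onto $M$.
On $M'$ we set
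\begin{align}
\rho(b)=\Psi^{-1}\circ\Lambda\circ\Psi\,.
\label{eq:inner}
\end{align}
This is an action, and it agrees with \eqref{eq:product} at $w=2$.

Only smoothness across $w=2$ is left to check.
For $(\Lambda,z)$ in a compact set and $w$ small, the isometries have the form
\begin{align}
\Lambda(z,w)=\bigl(A(\Lambda,z,w),\ w\,e^{\beta(\Lambda,z,w)}\bigr)\,,
\end{align}
with $A$ and $\beta$ smooth and $A(\Lambda,z,0)=\Lambda z$.
Hence $\rho(b)(z,2+\delta)=(z',2+\delta')$, where $e^{1/\delta'}=e^{1/\delta}-\beta$.
Explicitly,
\begin{align}
z'=A\,,\qquad
\delta'=\frac{\delta}{1+\delta\log\bigl(1-\beta e^{-1/\delta}\bigr)}\,,
\label{eq:junction}
\end{align}
with $A$ and $\beta$ evaluated at $(\Lambda,z,\chi(2+\delta))$.
The functions $\chi(2+\delta)$ and $e^{-1/\delta}$ remain smooth when extended by zero to $\delta\le0$.
With this extension, \eqref{eq:junction} reproduces \eqref{eq:product} for $\delta\le0$.
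The action is therefore given by a single smooth formula on both sides of the junction.

Rotations preserve $u$ and $w$, have $a=0$, and commute with $\Psi$.
Moreover, $\Psi$ is the identity outside $W$.
We have proved the following.

\emph{For every neighborhood $W$ of $\scri$, the group $\B$ has a smooth bulk action on $\tilde M$ in which the rotations are the usual isometries and $\rho(b)x=\Lambda x$ whenever $x$ and $\Lambda x$ lie outside $W$.}

Outside $W$ the Lorentz generators are thus the Killing fields, and the supertranslation generators vanish.

\section{Obstructions}
\label{sec:obstructions}

One might hope for a larger group, for more isometries, or for faster falloff.
We take these in turn.

\subsection{Independent Lorentz Transformations}

Suppose that a subgroup of $\BMS^+\times\BMS^-$ strictly containing $\B$ has a bulk action on $\tilde M$.
Its image in $G\times G$ strictly contains the diagonal.
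The elements $\Lambda$ for which $(\Lambda,1)$ lies in this image therefore form a nontrivial normal subgroup of $G$.
Since $G$ is simple, they exhaust $G$.

All supertranslations belong to the subgroup, so it contains an element that is a rotation of order two on $\scri^+$ and the identity on $\scri^-$.
The corresponding diffeomorphism has order two, and by averaging it preserves a Riemannian metric on $\tilde M$.
It fixes $\scri^-$ pointwise, and hence also the inward unit normal there.
An isometry of a connected manifold that fixes a point and a frame is the identity, which contradicts its action on $\scri^+$.

\emph{No subgroup of $\BMS^+\times\BMS^-$ strictly containing $\B$ has a bulk action on $\tilde M$.}

No continuity in the group parameters was assumed in this argument.

\subsection{Isometries}
\label{sec:isometries}

Consider any smooth bulk action of the BMS group on $\tilde M^+$.
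Let $k$ be the largest dimension spanned by the translation generators at a point of $M$.
It is attained on an invariant open set.
We claim that $k\le1$.

Suppose first that $2\le k<n$, and put $m=n-k$.
On that open set, the translations whose generators vanish at $x$ form an $m$-dimensional subspace $V(x)\subset\R^n$.
It depends smoothly on $x$ and obeys
\begin{align}
V\bigl(\rho(T,\Lambda)x\bigr)=\Lambda V(x)\,.
\end{align}
The map $V$ is constant along the $k$ translation directions, so its differential has rank at most $m$.
The image of the differential also contains the tangent space to the Lorentz orbit of $V(x)$ in the Grassmannian, which has dimension $mk$.
By Witt's theorem this orbit is open if $V(x)$ is nondegenerate, and it is a hypersurface if $V(x)$ is degenerate.
Thus $mk-1\le m$.
This forces $m=1$ and $k=2$, contrary to $n\ge4$.

Suppose next that $k=n$.
Then $H$ and the $P_i$ are locally a commuting frame.
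The fields $Q_{ij}$ commute with this frame, so
\begin{align}
Q_{ij}=\alpha_{ij}H+\alpha_{ijl}P_l
\end{align}
with locally constant coefficients.
By \eqref{eq:br1}, the first equation in \eqref{eq:br2} gives $\alpha_{ij}=N\delta_{ij}$.
The second gives $\alpha_{ii}=1$, and these are incompatible.
This proves the claim.

\emph{In every smooth bulk action the translation generators span at most a line at each point.
In particular, they do not agree with the Killing translations on any open set.}

Now suppose that the Lorentz generators are the Killing fields near some point of $\scri^+$.
Take a nearby point $x\in M$ with $x\cdot x\ne0$.
There $H\ne0$, so $H$ spans the line of translations.
The Lorentz generators that vanish at $x$ preserve this line, since their brackets with translations are translations.
They form the algebra $\mathfrak{so}(x^\perp)$, whose only invariant line is $\R x$.
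Hence $H$ is proportional to $x^\mu\pd_\mu=u\pd_u-y\pd_y$, and
\begin{align}
uH^y+yH^u=0\,.
\end{align}
By continuity this holds up to $\scri^+$.
But $H^u=1+O(y)$, and $H^y=O(y^2)$ by \eqref{eq:normal}, so it fails at first order in $y$.

\emph{In no smooth bulk action do the Lorentz generators agree with the Killing fields on a neighborhood of a point of $\scri^+$.}

The set $W$ of Sec.~\ref{sec:action} can therefore be shrunk at will, but it cannot be dispensed with.

\subsection{Bondi Falloff}

The condition \eqref{eq:normal} preserves the asymptotic structure, but not every component of $\tilde g$ at $\scri$.
The stronger requirement of Geroch and Winicour~\cite{GW} is
\begin{align}
y^2\mathcal{L}_\xi g=\mathcal{L}_\xi\tilde g-2y^{-1}\xi^y\tilde g=0\quad\text{at }\scri^+ .
\label{eq:strong}
\end{align}
The generators in Bondi gauge satisfy it.
Those of Sec.~\ref{sec:action} and of~\cite{Schoeller} in general do not.

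Let $\xi$ be a smooth vector field that satisfies \eqref{eq:strong} and equals $T\pd_u$ on $\scri^+$.
Using \eqref{eq:metric}, the $AB$, $yy$ and $yA$ components of \eqref{eq:strong} give, in this order,
\begin{subequations}
\begin{align}
\xi^y&=y^2\beta+O(y^3)\,,\\
\xi^u&=T+O(y^2)\,,\\
\xi^A&=-yD^AT+y^2Y^A+O(y^3)\,,
\end{align}
\end{subequations}
where $\beta$ and $Y^A$ are some functions of $(u,\omega)$.
For two such fields,
\begin{align}
[\xi,\xi']^A=y^2\bigl(&[DT,DT']^A+T\pd_uY'^A-T'\pd_uY^A\nonumber\\
&+\beta'D^AT-\beta D^AT'\bigr)+O(y^3)\,.
\end{align}
Take $T=\omega_1$ and $T'=\omega_1\omega_2$.
Evaluate at the pole $\omega_N=1$, using $\omega_1,\dots,\omega_{N-1}$ as coordinates.
There $T=T'=0$, $DT=\pd_1$, $DT'=0$ and $[DT,DT']=\pd_2$.
The $A=2$ component of the commutator is therefore $y^2+O(y^3)$, whatever the subleading terms are.

\emph{The supertranslations $\omega_1$ and $\omega_1\omega_2$ have no commuting extensions to a neighborhood of $\scri^+$ that satisfy \eqref{eq:strong}.}

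With this falloff, no choice of subleading terms allows the modified bracket of~\cite{BT} to be replaced by the ordinary one.

\section{Analytic Actions}
\label{sec:analytic}

The construction of Sec.~\ref{sec:action} depends on cutoff functions, and we now ask whether they can be avoided.
Consider the subgroup of the BMS group with real-analytic $T$.
We call a bulk action of this subgroup on $\tilde M^+$ \textbf{analytic} if its restrictions to $G$ and to every finite-dimensional space of supertranslations are jointly real analytic in the group element and the point.
The arguments of Sec.~\ref{sec:isometries} use only supertranslations of degree at most two in $\omega$, so they apply to such actions.

\subsection{Odd Dimensions}

For $X$ in the open unit ball of $\R^N$, let
\begin{align}
v(X)=\frac{(1+|X|^2,\,2X)}{1-|X|^2}
\end{align}
be the corresponding point of the unit hyperboloid.
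Write the points of $M$ as $x=Ue_0+v(X)$.
Then
\begin{align}
y=\frac{1-|X|^2}{2|X|}\,,\quad u=U+\frac{1-|X|}{1+|X|}\,,\quad \omega=\frac{X}{|X|}\,.
\end{align}
Thus $(U,X)$, with $|X|\le1$, is a global analytic chart of $\tilde M^+$.

In this chart we use the action known from timelike infinity~\cite{CL}.
With $d\omega$ the round measure of total mass one, put
\begin{align}
\Phi_T(v)=\int\frac{T(\omega)\,d\omega}{(-v\cdot q(\omega))^{N}}\,.
\end{align}
Under $\omega\mapsto\Lambda\omega$ the measure acquires the factor $\kappa^{N-1}$, and it follows that $\Phi_{\Lambda\cdot T}(\Lambda v)=\Phi_T(v)$.
Hence
\begin{align}
(\tau,v)\mapsto\bigl(\tau+\Phi_T(\Lambda v),\,\Lambda v\bigr)\,,\qquad\tau=v^0U\,,
\label{eq:ti}
\end{align}
is an action on $M$.

Lorentz transformations act on $X$ by M\"obius maps, which are analytic on the closed ball.
They multiply $U$ by $v^0/(\Lambda v)^0$.
This factor is analytic on the closed ball because $v/v^0$ is, and it equals $\kappa$ on the boundary.
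The ratio of the new and old values of $y$ also tends to $\kappa$, as \eqref{eq:normal} requires.

Supertranslations fix $X$ and shift $U$ by
\begin{align}
f_T=\frac{\Phi_T}{v^0}=\frac{1}{1+|X|^2}\int T(\omega)\,\Pi_N\,d\omega\,,
\end{align}
where
\begin{align}
\Pi_\lambda=\frac{(1-|X|^2)^{2\lambda-N+1}}{|X-\omega|^{2\lambda}}\,.
\end{align}
The boundary regularity of such Poisson transforms is known to depend on the parity of the dimension~\cite{GZ}.
Here it can be seen directly.
Let $E=X_i\,\pd/\pd X_i$.
From $E|X-\omega|^2=|X-\omega|^2-(1-|X|^2)$ we obtain $\Pi_{\lambda+1}=\mathcal{D}_\lambda\Pi_\lambda$, with
\begin{align}
\lambda\mathcal{D}_\lambda=(1-|X|^2)(E+\lambda)+2(2\lambda-N+1)|X|^2\,.
\end{align}
Now $\Pi_{N/2}$ is the Euclidean Poisson kernel of the ball.
If $n$ is odd, then $N=2m$ is even, and
\begin{align}
f_T=\frac{1}{1+|X|^2}\,\mathcal{D}_{2m-1}\cdots\mathcal{D}_{m+1}\mathcal{D}_m\,h_T\,,
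\end{align}
where $h_T$ is the ordinary harmonic extension of $T$.

For analytic $T$, the function $h_T$ is analytic on the closed ball, and so is $f_T$.
On the boundary each $\mathcal{D}_\lambda$ reduces to multiplication by a number, and
\begin{align}
\prod_{\lambda=m}^{2m-1}\frac{2(2\lambda-2m+1)}{\lambda}=2\,.
\end{align}
Thus $f_T=T$ on $\scri^+$, and \eqref{eq:ti} extends \eqref{eq:bms}.

\emph{For odd $n$, the formula \eqref{eq:ti} defines an analytic bulk action on $\tilde M^+$.}

\subsection{Even Dimensions}

Let $n$ be even, and suppose that an analytic bulk action exists.
We make no assumption about its form in the interior.
On a connected neighborhood of $\scri^+$ we have $H\ne0$, so Sec.~\ref{sec:isometries} gives
\begin{align}
P_i=p_iH\,,
\end{align}
with analytic functions $p_i$ that equal $\omega_i$ on $\scri^+$.
We shrink the neighborhood so that $p\ne0$, and put $\sigma=1-|p|^2$.
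This function vanishes on $\scri^+$.
We derive a local contradiction if $\sigma$ is not identically zero, and a global one if it is.

Suppose that $\sigma\not\equiv0$, so that $\sigma\ne0$ on a dense set.
By \eqref{eq:br1},
\begin{align}
B_i\,p_j=\delta_{ij}-p_ip_j\,.
\label{eq:Bp}
\end{align}
This matrix has determinant $\sigma$, so $p$ is a submersion to $\R^N$ where $\sigma\ne0$.
Every supertranslation generator commutes with $H$ and $P_i$, and hence annihilates $p_i$.
The fibers of $p$ are one-dimensional, so $Q_{ij}$ is parallel to $H$.
By continuity, $Q_{ij}=f_{ij}H$ up to $\scri^+$, with $f_{ij}$ analytic.

Since $[H,Q_{ij}]=0$, the $f_{ij}$ are locally functions of $p$ where $\sigma\neq0$.
They form a symmetric, rotation-covariant tensor of unit trace.
Invariance under the stabilizer of $p$ gives
\begin{align}
f_{ij}=\frac{\delta_{ij}}{N}+F\Bigl(p_ip_j-\frac{|p|^2}{N}\delta_{ij}\Bigr)\,.
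\label{eq:f}
\end{align}
Contraction with $p_ip_j$ shows that $F$ is analytic up to $\scri^+$.
Being rotation invariant, $F$ is locally a function of $\sigma$ where $\sigma\neq0$.

The first equation in \eqref{eq:br2} reads $(B_i+p_i)f_{ij}=Np_j$.
Inserting \eqref{eq:Bp} and \eqref{eq:f}, the left side becomes $p_j$ times
\begin{align}
\frac1N+\frac{N-1}{N}\Bigl(-2\sigma(1-\sigma)\frac{dF}{d\sigma}+(n+\sigma)F\Bigr)\,.
\end{align}
The expression in large parentheses must therefore equal $n$.
Choose a curve of constant $(u,\omega)$ on which $\sigma$ vanishes to a finite order $\mu\ge1$ at $y=0$.
With a dot denoting $d/dy$ along this curve,
\begin{align}
LF:=-2\sigma(1-\sigma)\dot F+(n+\sigma)\dot\sigma F=n\dot\sigma\,.
\end{align}
On powers of $\sigma$ we have
\begin{align}
L\sigma^l=\bigl((n-2l)\sigma^l+(2l+1)\sigma^{l+1}\bigr)\dot\sigma\,.
\end{align}
Define nonzero numbers $c_l$ by $c_0=1$ and $(n-2l)c_l=-(2l-1)c_{l-1}$ for $1\le l<n/2$.
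The remainder $R=F-\sum_{l<n/2}c_l\sigma^l$ then satisfies
\begin{align}
LR=-(n-1)\,c_{n/2-1}\,\sigma^{n/2}\dot\sigma\,.
\end{align}
The right side vanishes to order exactly $\mu n/2+\mu-1$.
In particular $R\not\equiv0$, and $R$ vanishes to some finite order $\nu\ge0$.
The expansion of $LR$ starts at $y^{\nu+\mu-1}$, with a coefficient that is a nonzero multiple of $\mu n-2\nu$.
If $\nu\ne\mu n/2$, the two sides have different orders.
If $\nu=\mu n/2$, the coefficient vanishes and the left side has higher order than the right.
Both cases are impossible.

It follows that $\sigma\equiv0$.
The identities
\begin{align}
P_i\wedge H=0\,,\qquad P_i\otimes P_i=H\otimes H
\label{eq:null}
\end{align}
then hold near $\scri^+$, and by analyticity on all of $M$.
We will contradict them at a fixed point of $\rho(K)$.

That a fixed point exists is a special case of classical results on compact transformation groups~\cite{MSY}.
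We derive it from the slice and principal orbit theorems~\cite{Bredon}.
By an equivariant collar, the orbits near $\scri^+$ are spheres $K/\SO(n-2)$, so this is the principal orbit type.
Every isotropy group thus contains a conjugate of $\SO(n-2)$, and every orbit is $S^{n-2}$, $\R P^{n-2}$ or a point.
Suppose that no orbit is a point.

At an orbit $\R P^{n-2}$, the isotropy group acts on the two-dimensional slice through a nontrivial involution.
This involution is a reflection, because $M$ is orientable while $\R P^{n-2}$ is not.
The union of these orbits would then be a closed, one-sided hypersurface in $\R^n$, and no such hypersurface exists.
So all orbits are principal, and $M$ is an $S^{n-2}$ bundle over a noncompact surface.
Such a surface is aspherical, so $\pi_{n-2}(S^{n-2})$ injects into $\pi_{n-2}(M)=0$.
This is absurd, and there must be a fixed point.

Near the fixed point, averaging over $K$ gives analytic coordinates in which $K$ acts linearly.
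The representation is nontrivial, since otherwise $K$ would act trivially everywhere.
For odd $N\ge3$, the only nontrivial representation of $\SO(N)$ of dimension $N+1$ is $\R\oplus\R^N$.
Call the corresponding coordinates $(Z_0,Z)$.

Where $H\ne0$ and $Z\ne0$, Eq.~\eqref{eq:null} says that $P_i=p_iH$ for a unit vector $p$.
This vector is invariant under the stabilizer of $Z$, so $p=\pm Z/|Z|$.
By continuity, the components of $P_1$ and $H$ satisfy
\begin{align}
|Z|^2\,(P_1^\alpha)^2=Z_1^2\,(H^\alpha)^2
\end{align}
near the origin, for each value of $\alpha$.
By analyticity, some $H^\alpha$ is not identically zero there.
The lowest-order Taylor terms then give an equality of nonzero polynomials.
The irreducible polynomial $|Z|^2$ divides the left side an odd number of times and the right side an even number of times, which is the desired contradiction.

\emph{For even $n\ge4$ there is no analytic bulk action on $\tilde M^+$.}

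\section{Conclusion}

The BMS transformations of Minkowski space can be extended into the bulk so that the group law holds exactly.
The group of all diffeomorphisms extending elements of $\B$ is therefore a semidirect product of $\B$ with the trivial transformations.
As a consequence, $\B$ acts by pullback, in a field-independent way, on the metrics on $M$ that have the given asymptotic structure, and not only on their gauge equivalence classes.
The orbit of $g$ consists of the distinct Minkowski spaces of~\cite{Schoeller}, each represented by smooth metrics.

The obstructions show what an exact action requires.
The Lorentz transformations at future and past null infinity must be tied together, whereas the supertranslations may remain independent.
The translations cannot be the Killing translations anywhere, and the falloff implied by Bondi gauge must be given up.
Analyticity up to null infinity can be kept in odd dimensions and only there, so in four dimensions a nonanalytic construction such as that of Sec.~\ref{sec:action} is unavoidable.
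Superrotations and the three-dimensional case have not been treated here.

\end{document}
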